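\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\Zl}{\Z/\ell\Z}
\newcommand{\e}{{\rm e}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\stm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\est}{\varnothing}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Large sum-free sets: a short proof]
  {A short proof of the Deshouillers--Lev theorem on sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short proof of the theorem of Deshouillers and Lev that a sum-free
set of $n>0.318p$ residues modulo a large prime $p$ lies in a dilate of the
interval $[n,p-n]$. The proof works for all $p\ge173$ and is self-contained
apart from Kneser's theorem.
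\end{abstract}

\maketitle

\section{Introduction}

A set $A$ in an abelian group is \emph{sum-free} if none of its elements is a
sum of two (possibly equal) elements of $A$. Writing
$X\pm Y:=\{x\pm y\colon x\in X,\ y\in Y\}$, we can express this as
$A\cap(A-A)=\est$. Background on such sets can be found in \cite{DF06,L06}.

This note is about sum-free sets in $\Zp$, with $p$ prime. For a positive
integer $k$ we denote by $\phi_k\colon\Z\to\Z/k\Z$ the reduction map, and we
abbreviate $\phi_k(X)$ to $X_k$. Intervals are understood as sets of
integers, and $d\ast X:=\{dx\colon x\in X\}$. By the Cauchy--Davenport
inequality, a sum-free subset of $\Zp$ has at most $(p+1)/3$ elements, and
the middle third $(p/3,2p/3)_p$ shows that this is essentially sharp.

Sets of nearly this size resemble the middle third. Lev \cite{L06} proved
that a sum-free set of size $n>0.33p$ lies in a dilate of $[n,p-n]_p$. For
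large $p$ the constant was lowered to $0.324$ by Deshouillers and Freiman
\cite{DF06}, to $0.318$ by Deshouillers and Lev \cite{DL08}, and to $0.313$
by Candela, Gonz\'alez-S\'anchez, and Grynkiewicz \cite[Theorem~3.5]{CGG19}.
We give a simpler proof of the main theorem of \cite{DL08}, in the following
explicit form.

\begin{theorem}\label{t:main}
Let $p$ be a prime, and let $A\seq\Zp$ be a sum-free set of size $n$. If
\begin{equation}\label{e:hyp}
  3np>2(p-n)(p-n+3),
\end{equation}
and in particular if $p\ge173$ and $n>0.318p$, then $A\seq d\ast[n,p-n]_p$
for some integer $d$.
\end{theorem}

As in the earlier proofs, a large Fourier coefficient shows that, after a
dilation, many elements of $A$ lie in one half of the group. These elements
can be viewed as a set $B$ of $m$ integers. At this point \cite{DL08} bounds
the diameter of $B$ and goes through a long case analysis, which requires
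sharpened Fourier estimates. In \cite{CGG19} the structure of $B$ is instead
transferred to the whole of $A$: an extremal argument, applying the two-set
$(3k-4)$-theorem to a sumset and then to a dual sumset, yields an inverse
theorem in $\Zp$.

Our observation is that neither step is needed. The most basic Fourier
estimate already gives $|B-B|\le 3m-4$. This alone forces $B-B$ to contain a
progression of $2m-1$ terms centered at $0$, and the fact that $A$ avoids
this progression is enough to finish.

The lemmas we use are known, and their sources are given below; what we
contribute is this shortcut, together with a brief proof of the one case of
the $(3k-4)$-theorem that it requires. For large $p$, condition \eqref{e:hyp}
allows any constant exceeding $(7-\sqrt{33})/4=0.3138\ldots$, and a closing
remark shows how to reach $0.3121$.

\section{Some lemmas}

For $A\seq\Zp$ and $z\in\Z$ put $\e_p(a):=\exp(2\pi ia/p)$ and
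$\hA(z):=\sum_{a\in A}\e_p(az)$. The first lemma, due to Freiman \cite{F73},
converts a large exponential sum into concentration on a half of the group.

\begin{lemma}\label{l:half}
For every $A\seq\Zp$ there is a real number $u$ such that
  $$ |A\cap(u,u+p/2)_p| \ge \frac{|A|+|\hA(1)|}2. $$
\end{lemma}

\begin{proof}
Write $\hA(1)=|\hA(1)|e^{i\psi}$ and $\e_p(a)=e^{i(\psi+\theta_a)}$ with
$|\theta_a|\le\pi$, so that $\sum_{a\in A}\cos\theta_a=|\hA(1)|$. Choose
$t\in(-\pi/2,\pi/2)$ at random, with density $\frac12\cos t$. For each
$a\in A$, the probability that $|\theta_a-t|<\pi/2$ is
  $$ \frac12\int_{|\theta_a|-\pi/2}^{\pi/2}\cos t\,dt
                                           = \frac{1+\cos\theta_a}2. $$
Summing over $a$, we see that for some $t$ the open half-circle centered at
$e^{i(\psi+t)}$ contains at least $(|A|+|\hA(1)|)/2$ of the points $\e_p(a)$.
\end{proof}

The only result that we quote without proof is Kneser's theorem
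(\cite{K53}; see \cite[Theorem~5.5]{TV06}).

\begin{lemma}[Kneser]\label{l:kneser}
Let $X$ and $Y$ be finite non-empty subsets of an abelian group, and let $H$
be the subgroup of all $h$ with $X+Y+h=X+Y$. Then
  $$ |X+Y| \ge |X+H|+|Y+H|-|H|. $$
\end{lemma}

The next lemma is the heart of the argument. Its analogue for $B+B$ is due to
Freiman \cite{F09}, and the lemma itself follows from the two-set extension
by Bardaji and Grynkiewicz \cite{BG10}, as noted in \cite[Section~2]{CGG19}.
In the proof below, Step~1 is the modular reduction of Lev and Smeliansky
\cite{LS95}, and Step~2 is a condensed form of the hole-counting argument of
\cite{F09,BG10}.

\begin{lemma}\label{l:prog}
If $B$ is a set of $m$ integers with $|B-B|\le3m-4$, then
$q\ast(-m,m)\seq B-B$ for some integer $q\ge1$.
\end{lemma}

\begin{proof}
The hypothesis forces $m\ge2$. After translating $B$ and dividing by a common
factor, we may assume that $\min B=0$ and $\gcd(B)=1$. We show that then
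$D:=B-B$ contains $(-m,m)$.

Put $\ell:=\max B$, so that $|B_\ell|=m-1$, and let
  $$ E := \{x\in D\colon \phi_\ell(x)\notin B_\ell\}. $$
The set $B\cup(B-\ell)$ consists of $2m-1$ elements of $D\stm E$. Hence
\begin{equation}\label{e:E}
  |E| \le m-3.
\end{equation}

\smallskip
\noindent\emph{Step 1: $D$ meets every residue class modulo $\ell$.}
Suppose that $D_\ell\ne\Zl$. Let $H$ be the stabilizer of
$D_\ell=B_\ell-B_\ell$, put $C:=B_\ell+H$, and write $|C|=m-1+\rho$, with
$\rho\ge0$. We have $H\seq C\seq C-C=D_\ell$, and Lemma~\ref{l:kneser} gives
$|D_\ell|\ge2|C|-|H|$.

The set $C$ generates $\Zl$ but is not the whole group, so it is not a
subgroup. Thus $C$ contains $H$-cosets $H'$ and $H''$ such that the coset
$K:=H'-H''\seq D_\ell$ is disjoint from $C$. Here $H'\ne H''$, since
$H\seq C$. Let $B'$ and $B''$ be the parts of $B$ that $\phi_\ell$ maps into
$H'$ and $H''$. Both are non-empty, and $|B'|+|B''|\ge2|H|-\rho$. The number
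of elements of $E$ with image in $K$ is therefore at least
  $$ |B'-B''| \ge |B'|+|B''|-1 \ge 2|H|-\rho-1. $$
Each class in $D_\ell\stm(B_\ell\cup K)$ supplies a further element of $E$,
and the number of these classes is
  $$ |D_\ell|-(m-1)-|H| \ge m-1+2\rho-2|H|. $$
Adding the two bounds gives $|E|\ge m-2+\rho$, contrary to \eqref{e:E}.

\smallskip
\noindent\emph{Step 2: $D$ contains $(-m,m)$.}
Otherwise, as $D=-D$, some $s\in[1,m-1]$ is not in $D$. Then $B$ has at most
one element in each of the pairs $\{j,j+s\}$ with $0\le j<s$. Since $m>s$,
it follows that $\ell\ge2s$. Consequently, the conditions
  $$ 0<x\le y<\ell, \qquad x\notin D, \qquad y-\ell\notin D $$
are satisfied by $x=s$ and $y=\ell-s$. Choose integers $x,y$ satisfying them
with $y-x$ as small as possible.

Call the elements of $[0,\ell]\stm B$ \emph{holes}. Let $h$ be their number,
and let $g$ be the number of holes in $[x,y]$. By Step~1, for every hole $w$
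at least one of $w$ and $w-\ell$ lies in $E$. If $x<w<y$, then both do, by
the minimality of $y-x$. Hence
  $$ |E| \ge h+g-2. $$
On the other hand, since $x\notin D$, adding $x$ sends the elements of
$B\cap[0,\ell-x]$ to holes in $[x,\ell]$. Since $y-\ell\notin D$, adding
$y-\ell$ sends the elements of $B\cap[\ell-y,\ell]$ to holes in $[0,y]$. As
$x\le y$, these two subsets cover $B$, and so
  $$ m \le |[x,\ell]\stm B|+|[0,y]\stm B| = h+g. $$
Thus $|E|\ge m-2$, again contrary to \eqref{e:E}.
\end{proof}

The last lemma, which is essentially \cite[Lemma~7]{DL08}, shows that a
moderately wide gap around $0$ is automatically as wide as we need.

\begin{lemma}\label{l:gap}
Let $A\seq\Zp$ be a sum-free set of size $n\ge1$. If $A\cap(-m,m)_p=\est$
for an integer $m$ with $3m>p-n+1$, then $A\seq[n,p-n]_p$.
\end{lemma}

\begin{proof}
Let $\mu\ge m$ be the least absolute value of an integer whose residue lies
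in $A$, and represent $A$ by a set of $n$ integers in $[\mu,p-\mu]$. No two
of them differ by $\mu$, because $A$ is disjoint from the symmetric set
$A-A$. So at most $\mu$ of them lie in $[\mu,3\mu-1]$, and the rest lie in
$[3\mu,p-\mu]$. This gives
  $$ n \le \mu+\max\{0,\,p-4\mu+1\} = \max\{\mu,\,p-3\mu+1\}. $$
Since $p-3\mu+1<n$, we conclude that $n\le\mu$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

If $p\ge173$ and $n>0.318p$, then
  $$ 3np-2(p-n)(p-n+3) > 0.023752\,p^2-4.092\,p > 0, $$
so it suffices to work under the assumption \eqref{e:hyp}. Note that $0<n<p$,
and that we are free to dilate $A$ by any non-zero residue.

As $a_1+a_2=a_3$ has no solutions in $A$, we have
$\sum_{z=0}^{p-1}|\hA(z)|^2\hA(z)=0$. Separating the term $z=0$ and using
Parseval's identity, we obtain
  $$ n^3 \le \sum_{z=1}^{p-1}|\hA(z)|^3
                          \le n(p-n)\max_{1\le z<p}|\hA(z)|. $$
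After a dilation, therefore, $|\hA(1)|\ge n^2/(p-n)$.

Take $u$ as in Lemma~\ref{l:half}, let $B$ be the set of integers in
$(u,u+p/2)$ whose residues lie in $A$, and put $m:=|B|$. Then
  $$ m \ge \frac12\Big(n+\frac{n^2}{p-n}\Big) = \frac{np}{2(p-n)}, $$
and \eqref{e:hyp} gives
\begin{equation}\label{e:m}
  3m \ge p-n+4.
\end{equation}

The set $B-B$ lies in $(-p/2,p/2)$, so $\phi_p$ maps it injectively into
$A-A$, which is disjoint from $A$. Hence $|B-B|\le p-n\le3m-4$, and
Lemma~\ref{l:prog} provides $q\ge1$ with $q\ast(-m,m)\seq B-B$. As $m\ge2$,
we have $q\in B-B$, so $q<p/2$ and $q$ is invertible modulo $p$. Dilating $A$
by the inverse of $q$, we get a sum-free set disjoint from $(-m,m)_p$. By
\eqref{e:m} and Lemma~\ref{l:gap}, this set is contained in $[n,p-n]_p$.
\qed

\begin{remark}
The hypothesis \eqref{e:hyp} served only to secure \eqref{e:m}, so any
improvement of Lemma~\ref{l:half} improves the theorem. Lev
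\cite[Corollary~2]{L05} proved that for every $A\seq\Zp$ there is an integer
$u$ with
  $$ |A\cap[u,u+p/2)_p| \ge \frac{|A|}2
       + \frac p{2\pi}\,\arcsin\Big(|\hA(1)|\sin\frac\pi p\Big). $$
If $n>0.3121p$, then $n^2/(p-n)>0.14159p$. For large $p$, defining $B$ by
means of Lev's interval, we obtain
  $$ m > \Big(0.15605+\frac{\arcsin0.4448}{2\pi}\Big)p > 0.22935\,p. $$
Thus $3m>0.688p$ while $p-n<0.6879p$, and \eqref{e:m} holds. The rest of the
proof is unchanged, so for large $p$ the conclusion of Theorem~\ref{t:main}
holds whenever $n>0.3121p$. This is slightly below the constant $0.313$ of
\cite{CGG19}.
\end{remark}

\end{document}
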